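\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innermain}{Theorem}
\newenvironment{mainthm}[1]
  {\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\Arr}{\mathcal A}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gcat}{G_{\mathrm{cat}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\src}{src}
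\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Finding tropical morphisms to trees]
{Finding tropical morphisms to trees in expected polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric graph of genus $g$ admits, after attaching trees, a tropical morphism
of degree at most $\lceil g/2\rceil+1$ to a tree.
We give a Las Vegas algorithm which finds such a morphism.
For a finite graph with unit edge lengths, its expected running time is
polynomial in the number of edges.
For rational edge lengths, it is polynomial in the size of the input and the
ratio of the longest edge to the shortest.
The algorithm deforms a random one of the Catalan-many morphisms along a random
path in the moduli space of metric graphs.
We bound the number of wall crossings using the Newton polyhedra of a single
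effective divisor on the moduli space of stable curves.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth curve of genus $g$ has a map of degree at most $\lceil g/2\rceil+1$ to
the projective line.
The same bound holds for maps from a metric graph to a tree, provided that we may
attach trees to the graph.
Such a map can be built by deformation: begin with edge lengths for which a map is
known, move them towards the desired lengths, and change the combinatorial type of
the map whenever the current type stops working.
This raises two questions.
\begin{itemize}
\item[(A)] How often must the combinatorial type be changed?
\item[(B)] Can a map of this degree be found in polynomial time?
\end{itemize}
A single graph may have exponentially many such maps.
We show that, on average over all of them and along a suitable random path, the
number of changes is polynomial.
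This gives a randomized algorithm which answers (B) positively for every finite
graph, and more generally for every metric graph whose edge lengths are
polynomially related.

\subsection{Statement of results}
Let $G$ be a trivalent graph of even genus $g\geq 4$, with edge set $E$.
The morphisms of degree $g/2+1$ which move in full-dimensional families have
finitely many combinatorial types $\theta$, which we call \emph{regular types}.
Each is realized on a simplicial cone $C_\theta\subset\RR_{\geq0}^E$ of edge
lengths, and has an explicit weight $\mu(\theta)>0$.
The weights of the cones containing a generic point sum to $1$.
(See Section~\ref{sec:morphisms} for definitions.)

We say that $p\in[0,\frac12]^E$ is \emph{$\Lambda$-bounded} if the edges with
$p_e=0$ form a forest, and $p_e\geq 1/(2\Lambda)$ for all other edges.
Our first result bounds the density of the facets of the cones $C_\theta$ near
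such a point, uniformly over all scales $\sigma$.

\begin{mainthm}{A}\label{thm:walls}
There is an absolute constant $C$ with the following property.
Let $G$ be a trivalent graph of even genus $g\geq4$, let $p$ be $\Lambda$-bounded,
and let $\sigma>0$.
Let $B\subset p+\sigma[\frac14,2]^E$ be a box whose side lengths differ by at most
a factor of $4$.
If $I$ is a uniformly random segment crossing $B$ parallel to a given coordinate
axis, then
\[
\EE\Big[\sum_\theta \mu(\theta)\cdot
\#\{\text{facets of }C_\theta\text{ meeting }I\}\Big]\leq g^{C}\Lambda .
\]
\end{mainthm}

Given a metric graph $\Gamma$ of genus at least $2$, remove its pendant trees and
suppress its vertices of valence $2$.
Let $\Lambda(\Gamma)$ be the ratio of the longest remaining edge to the shortest.
In genus $0$ and $1$ we set $\Lambda(\Gamma)=1$.
Our main result is the following.
The output of the algorithm is always correct, and the expectation is only over
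its own random choices.

\begin{mainthm}{B}\label{thm:algorithm}
There is a randomized algorithm with the following properties.
\begin{enumerate}[(a)]
\item Given any metric graph $\Gamma$ of genus $g$ with rational edge lengths, it
returns a tropical morphism of degree at most $\lceil g/2\rceil+1$ from a
modification of $\Gamma$ to a metric tree.
Its expected running time is polynomial in $\Lambda(\Gamma)$ and the bit size of
the input.
\item Given any finite connected graph of genus $g$, it returns an integer $k$, in
binary, and a divisor of degree at most $\lceil g/2\rceil+1$ and positive rank on
the graph obtained by dividing every edge into $k$ edges.
Its expected running time is polynomial in the number of edges.
\end{enumerate}
\end{mainthm}

The same procedure samples from the set of all regular types over a given graph.

\begin{mainthm}{C}\label{thm:sampling}
Let $\Gamma$ be a trivalent metric graph of even genus $g\geq4$, whose vector $L$
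of edge lengths is rational and lies on no facet of any $C_\theta$.
For $0<\varepsilon\leq\frac12$, one can sample from the distribution $\mu$ on
$\{\theta: L\in C_\theta\}$, with total variation error at most $\varepsilon$, in
expected time polynomial in $\Lambda(\Gamma)$, $\log(1/\varepsilon)$ and the bit
size of the input.
\end{mainthm}

For edge lengths written in binary, these bounds are pseudo-polynomial.
We do not know whether $\Lambda$ can be replaced by $\log\Lambda$, or whether the
randomness can be removed.

\subsection{Previous work}
Baker \cite[Theorem 3.12]{Bak} proved the Brill--Noether existence theorem for
metric graphs by specialization from algebraic curves.
In particular, the divisor in Theorem~\ref{thm:algorithm}(b) exists.
He conjectured that one can take $k=1$; we do not address this conjecture.
Finding the smallest degree of a divisor of positive rank on a finite graph is
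NP-hard \cite{GSW}.

Cools and Draisma \cite{CD} constructed, for every trivalent graph, morphisms of
degree $\lceil g/2\rceil+1$ for an open cone of edge lengths.
The difficulty lies in prescribing the lengths.
This was overcome by Draisma and Vargas.

\begin{thm}[Draisma--Vargas \cite{DV}]
Every metric graph of genus $g$ has a modification which admits a tropical
morphism of degree at most $\lceil g/2\rceil+1$ to a metric tree.
\end{thm}

Their proof is the deformation procedure described above.
It is combinatorial and effective, but we know of no earlier subexponential bound
for its number of steps, or for any other algorithm for this problem.
Vargas \cite{Var} extended the deformation across changes of the underlying graph.
He showed that in even genus the number of morphisms, counted with determinantal
multiplicities, is a Catalan number, which he computed on a caterpillar of loops.

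The structure of regular types, the caterpillar count, and the principle that
multiplicity is conserved at walls are thus due to \cite{DV,Var}.
We derive the versions that we need from the theory of admissible covers
\cite{HM}, whose tropicalization was described by Cavalieri, Markwig and
Ranganathan \cite{CMR}, because Theorem~\ref{thm:walls} depends on the link with
algebraic curves.
Its global input is the computation of Hurwitz divisor classes by Harris
\cite{Har} and by van der Geer and Kouvidakis \cite{GK1}.

The idea of following one randomly chosen solution, so that the cost is an average
over all solutions, comes from the work of Beltr\'an and Pardo \cite{BP} on complex
polynomial systems.
Approaching a fixed target along a shrinking random perturbation was used by
Bonifas and Dadush \cite{BD} for walks on the Voronoi cells of a lattice.
Homotopy methods for tropical polynomial systems were developed by Jensen
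\cite{Jen}.

\subsection{Outline}
Section~\ref{sec:morphisms} defines regular types and shows how to list the types
which share a facet.
Section~\ref{sec:pencils} interprets their weights as counts of algebraic pencils.
In Section~\ref{sec:walls} we bound the density of walls
(Theorem~\ref{thm:walls}).
In Section~\ref{sec:algorithm} we describe and analyze the algorithm
(Theorems~\ref{thm:algorithm} and~\ref{thm:sampling}).
Appendix~\ref{sec:class} contains the estimate on divisor classes.

\subsection{Notation}
Except where stated otherwise, $g\geq4$ is even.
All constants in expressions $g^{O(1)}$ are absolute.

\smallskip
\begin{tabular}{ll}
$d=g/2+1$ & the degree of our morphisms\\
$n=3g$ & the number of branch points\\
$N=3g-3$ & the dimension of $\Mbar_g$ and of $\Mbar_{0,n}$\\
$\Cat=\frac1d\binom{g}{g/2}$ & the Catalan number\\
$D=n!\,\Cat$ & the number of pencils with ordered branch points\\
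$G$, $E$ & a connected trivalent graph of genus $g$, and its $N$ edges\\
$X_G$ & the stable curve with dual graph $G$\\
$A_\theta$, $C_\theta$, $m(\theta)$ & the matrix, cone and multiplicity of a type $\theta$\\
$\mu(\theta)$ & the weight $m(\theta)/D$\\
$|\alpha|$ & the sum of the entries of an exponent vector $\alpha$
\end{tabular}

\section{Tropical morphisms}\label{sec:morphisms}

In this section we describe the combinatorial objects handled by the algorithm.

\subsection{Metric graphs and morphisms}
Graphs are finite and connected, and may have loops and parallel edges.
The two ends of every edge, including a loop, are distinguished.
The genus of a graph is its first Betti number.
A \emph{modification} of a metric graph is obtained by attaching finitely many
metric trees, each at one point.

Let $\varphi$ be a map from a metric graph to a metric tree which, for suitable
vertex sets, sends each edge $h$ linearly onto an edge with integer slope
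$k(h)\geq1$.
We call $\varphi$ a \emph{tropical morphism} if it satisfies two conditions at
every vertex $v$.
First, the sum of the slopes of the edges at $v$ over an edge $t$ at $\varphi(v)$
is a number $d_v$ which does not depend on $t$.
Second,
\[
r(v):=2d_v-2-\sum_{h\ni v}(k(h)-1)\geq0 .
\]
The sum of the slopes over an edge of the tree is then a constant $\deg\varphi$,
and a source of genus $g$ satisfies the Riemann--Hurwitz formula
$2g-2=-2\deg\varphi+\sum_v r(v)$.
Every fiber of $\varphi$ is a divisor of positive rank, and so is its retraction
along attached trees; see \cite{DV}.

\subsection{Regular types}
An \emph{$n$-tree} is a tree with legs labelled $1,\dots,n$, in which every vertex
meets at least three edges and legs in total.
Legs do not count as edges.
An $n$-tree has at most $N$ edges, with equality exactly when it is trivalent.

\begin{dfn}\label{dfn:type}
A \emph{type} $\theta$ over $G$ consists of a trivalent $n$-tree $T$, a subdivision
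$H$ of $G$, a graph map $\varphi:H\to T$ sending edges to edges, a slope $k(h)\geq1$
for each edge of $H$, and a lift of each leg of $T$ to a vertex of $H$ above it.
Every vertex $v$ of $H$ must be of one of four kinds, and its degree $d_v$ is
defined accordingly.
\begin{itemize}
\item \emph{Plain}: no legs, and two edges of equal slope $k$ over distinct edges
of $T$. Here $d_v=k$.
\item \emph{Branch}: no legs, and three edges over distinct edges of $T$, whose
slopes $a,b,c$ have odd sum and satisfy the strict triangle inequalities.
Here $d_v=(a+b+c-1)/2$.
\item \emph{Split}: one leg, and $\varphi(v)$ meets two edges of $T$.
Over one of them $v$ has a single edge, of slope $a+b$.
Over the other it has either two edges of slopes $a$ and $b$, or, with $b=1$, a
single edge of slope $a$. Here $d_v=a+b$.
\item \emph{Fold}: two legs, and two edges of slope $1$. Here $d_v=2$.
\end{itemize}
\end{dfn}

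Suppose each edge $t$ of $T$ has length $x_t$.
Then the edges of $G$ have lengths $L=A_\theta x$, where
\begin{equation}\label{eq:matrix}
(A_\theta)_{e,t}=\sum_{h\subset e,\ \varphi(h)=t}\frac1{k(h)} .
\end{equation}
We call $\theta$ \emph{regular} if the $N\times N$ matrix $A_\theta$ is invertible.
In that case we view $x_t=(A_\theta^{-1}L)_t$ as a linear form in $L$, and we set
\[
C_\theta=\{L: x_t(L)\geq0\text{ for all }t\},\qquad
m(\theta)=\frac{\prod_{h\in E(H)}k(h)}{\prod_{v\text{ plain}}d_v}\,
|\det A_\theta| .
\]

\begin{lem}\label{lem:completion}
Let $\theta$ be a type.
All slopes are at most $d$, and at most $d$ edges of $H$ lie over each edge of $T$.
If $x\geq0$ and the zero coordinates of $L=A_\theta x$ form a forest, then
$(\theta,x)$ determines a tropical morphism of degree $d$ from a modification of
the metric graph $(G,L)$ to a tree.
\end{lem}
\begin{proof}
For each vertex $v$ of $H$ and each edge $t$ at $\varphi(v)$, the slopes at $v$ over
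$t$ sum to at most $d_v$.
Make up the difference by attaching at $v$ copies, with slope $1$, of the branch of
$T$ which begins with $t$.
We call the result the \emph{completion} of $\theta$.
It is a tropical morphism in which $r(v)$ is the number of legs at $v$.
By Riemann--Hurwitz its degree is $d$, which gives the two bounds.

Now contract each edge $t$ with $x_t=0$, together with all edges above it.
No cycle is contracted.
The first condition on a tropical morphism is preserved, and the numbers $r(v)$
add.
\end{proof}

\begin{eg}[Caterpillar of loops \cite{Var}]\label{eg:cat}
Take a path with $g-1$ edges, attach a pendant edge at each of its $g-2$ interior
vertices, and attach a loop at each of the $g$ leaves of the resulting tree.
Call this graph $\Gcat$.
Let $T$ be obtained by folding each loop in half, with two legs at the image of its
midpoint and one leg at the image of its base.
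Give the half-loops slope $1$ and the pendant edges slope $2$.
Give the path positive slopes $k_1,\dots,k_{g-1}$, where
\[
k_1=k_{g-1}=2,\qquad |k_{i+1}-k_i|=1 .
\]
For $g=4$ the choices are $(2,1,2)$ and $(2,3,2)$.
In general these sequences correspond to Dyck paths with $g$ steps, so there are
$\Cat$ of them.

Each sequence gives $n!/2^g$ types, according to the labelling of the legs.
The matrices $A_\theta$ are diagonal, $C_\theta$ is the whole orthant, and
$m(\theta)=2^g$.
These multiplicities sum to $D$.
\end{eg}

\subsection{Facets and neighbors}
Let $\theta$ be regular, and let $t$ be an edge of $T$.
We write $\theta/t$ for the data obtained by contracting $t$ and the edges of $H$
above it.
We consider the facet $\{x_t=0\}$ of $C_\theta$ in two situations.
\begin{enumerate}[(i)]
\item The facet meets the open orthant.
Then the source of $\theta/t$ is a subdivision of $G$.
The facet has two \emph{sides}, in the usual sense.
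\item The facet lies in $\{L_e=0\}$, where $e$ is not a loop.
Then the source of $\theta/t$ is a subdivision of $G/e$.
The facet has three \emph{sides}, one for each trivalent resolution $G'$ of the
$4$-valent vertex of $G/e$.
Passing from one resolution to another is a \emph{flip}.
\end{enumerate}
A \emph{neighbor} of $\tau=\theta/t$ is a regular type $\theta'$, over $G$ in case
(i) and over a resolution $G'$ in case (ii), such that $\theta'/t'=\tau$ for some
edge $t'$.
The cones of all neighbors share the given facet, and each lies on one of its
sides.

\begin{lem}\label{lem:neighbors}
The neighbors of $\tau$ and their multiplicities can be listed in time $g^{O(1)}$.
\end{lem}
\begin{proof}
The tree of $\tau$ has one $4$-valent vertex $u$, which carries at most three legs.
Fix one of its three resolutions, with new edge $t'$.
A neighbor is obtained by replacing each vertex $v$ over $u$ by a tree $K_v$ whose
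edges lie over $t'$.
Each such $v$ has valence at most $3$, except possibly for one of valence $4$.

Suppose $v$ has no legs and valence at most $3$.
The vertices of $K_v$ are plain or branch vertices, so each has at most one edge
over $t'$, and at least one other edge.
Hence $K_v$ is a point if the edges at $v$ are all attached over the same end of
$t'$, and is a single edge otherwise.
In the second case one end of this edge is plain, which determines its slope.
So there is at most one choice for $K_v$.

At most four vertices $v$ remain.
For each of them, $K_v$ has at most two vertices of valence $3$ in the subdivided
graph, at most three vertices with legs, and at most four plain vertices.
Since slopes are at most $d$, there are $d^{O(1)}$ candidates in all.
We test each against Definition~\ref{dfn:type} and compute its determinant.
\end{proof}

\section{Pencils and admissible covers}\label{sec:pencils}

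In this section we show that $m(\theta)$ counts algebraic pencils, and deduce that
it is conserved across facets.

\subsection{Admissible covers}
Let $\Hbar$ be the stack, over $\CC$, of admissible covers of degree $d$ and genus
$g$ with $n$ ordered simple branch points \cite{HM,Moc}.
It is proper and irreducible.
Taking the target, or the stable model of the source, defines maps
\[
\br:\Hbar\to\Mbar_{0,n},\qquad \src:\Hbar\to\Mbar_g .
\]
The map $\src$ is generically finite of degree $D$; see \cite[Section 2]{GK1}.
By a \emph{pencil} on a general curve we mean one of the $D$ points of its fiber.

An admissible cover $f$ induces a map from the dual graph of its source to an
$n$-tree $T$.
The slope $k(h)$ is the ramification index at the node $h$, and the $i$th leg is
lifted to the component containing the $i$th ramification point.
By \cite[Section 4]{HM} and \cite{Moc}, a versal deformation of $f$ is \'etale over
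the scheme
\begin{equation}\label{eq:local}
\xi_h^{\,k(h)}=s_t\qquad\text{for every node $h$ over a node $t$},
\end{equation}
where $\xi_h$ and $s_t$ are smoothing parameters.

Suppose that the stable model of the source has only rational components.
Repeatedly deleting vertices of valence $1$ from the dual graph leaves its
\emph{core}, which is a subdivision of the dual graph of the stable model.
The smoothing parameter of a node $e$ of the stable model is
\begin{equation}\label{eq:q}
q_e=u_e\prod_{h\subset e}\xi_h,\qquad u_e\text{ a unit}.
\end{equation}

\begin{lem}\label{lem:structure}
Work over an algebraically closed field containing $\CC$.
\begin{enumerate}[(a)]
\item Suppose the source of $f$ has stable model $X_G$, and the matrix
\eqref{eq:matrix} of its core has rank $N$.
Then the core is a regular type, and the dual graph is its completion.
\item Every regular type $\theta$ comes from a unique such cover $f_\theta$.
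The group of automorphisms of $f_\theta$ which act trivially on $G$ has order
$\prod_{v\text{ plain}}d_v$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The tree $T$ must have $N$ edges, so it is trivalent and the columns of the
matrix are independent.
By Riemann--Hurwitz on each component, $r(v)$ is the number of legs at $v$.

Over a vertex of $T$ with two legs, this formula shows that every vertex is either
a fold or of valence $1$.
The column of the adjacent edge is nonzero, so there is a fold and it lies in the
core.
Over a vertex of $T$ with one leg, the vertex carrying the leg has three edges,
with slopes $(a+b;a,b)$, and all other vertices are plain.
The columns of the two adjacent edges differ, so the vertex carrying the leg lies
in the core.
Thus all legs lie on the core.

A rational function with at most one ramification point has degree $1$.
Working inwards from the leaves, we find that all vertices outside the core have
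degree $1$, and all edges outside the core have slope $1$.
In particular, the vertices with one leg are split vertices.

Finally, let $v$ be a vertex of the core over a vertex of $T$ without legs.
Its component is ramified only at the two or three nodes in the core.
If at most two are ramified, the map is $z\mapsto z^k$, and $v$ is plain or is a
branch vertex with slopes $(k,k,1)$.
If three are ramified, their images are distinct, since a connected cover branched
over at most two points is a power map.
Their indices satisfy $a+b+c=2d_v+1$ and $a,b,c\leq d_v$, so $v$ is a branch vertex.

(b) At each vertex of $H$ there is a unique cover with the prescribed ramification
and with the nodes of the core labelled.
It is $z^k$ at a plain vertex, $z^a(1-z)^b$ at a split vertex, and a double cover at
a fold.
At a branch vertex it is $z^k$ if the slopes are $(k,k,1)$.
Otherwise it is the unique cover of genus $0$ with exactly three ramification points,
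of indices $a,b,c$ \cite[Lemma 2.1]{LO}.
Only at a plain vertex are there automorphisms fixing the labelled nodes, and there
are $d_v$ of these.
Gluing these covers and attaching copies of branches of the target gives
$f_\theta$.
\end{proof}

\subsection{Counting pencils}
Let $R_G$ be the henselian local ring of a versal deformation of $X_G$.
The smoothing parameters $q_e$ are coordinates, and $R_G\subset\CC[[q]]$.

\begin{prop}\label{prop:count}
Let $\Omega\supset\CC$ be an algebraically closed field with a valuation $v$, of any
rank, which is trivial on $\CC$.
Let $X$ be a smooth curve over $\Omega$ whose stable reduction is identified with
$X_G$.
Suppose that the values $L_e=v(q_e)$ are linearly independent over $\QQ$.
Then each of the $D$ pencils on $X$ reduces to a regular type $\theta$ with
$A_\theta^{-1}L>0$, and each such type occurs exactly $m(\theta)$ times.
\end{prop}
\begin{proof}
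The $q_e$ are algebraically independent, so $X$ is general and has $D$ pencils.
Each pencil reduces to an admissible cover.
By \eqref{eq:local} and \eqref{eq:q}, the matrix \eqref{eq:matrix} of its core sends
$(v(s_t))_t$ to $L$.
It therefore has rank $N$, and Lemma~\ref{lem:structure}(a) applies.

Fix a regular type $\theta$.
The valuation ring of $\Omega$ is henselian.
So the pencils on $X$, each equipped with an isomorphism from its reduction to
$f_\theta$ which respects $G$, correspond to the solutions $(\xi,s)$ of
\eqref{eq:local} and \eqref{eq:q} in the maximal ideal, for the given values $q_e$.

We may assume that $u_e=1$.
Indeed, the units of the henselian local ring at $f_\theta$ form a divisible group.
With $K=d!$, we can therefore find units $\rho_t$ such that
$\prod_t\rho_t^{K(A_\theta)_{e,t}}=u_e$ for all $e$.
Multiplying $s_t$ by $\rho_t^K$, and $\xi_h$ by $\rho_t^{K/k(h)}$ for $h$ over $t$,
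is a change of coordinates which preserves \eqref{eq:local} and removes the $u_e$.

The solutions of \eqref{eq:local} with nonzero coordinates form a diagonalizable
group.
It maps to the torus with coordinates $s$ by an isogeny of degree $\prod_h k(h)$.
It therefore maps to the torus with coordinates $q$ by an isogeny of degree
$|\det A_\theta|\prod_h k(h)$.
Every point over the given $q$ has $v(s)=A_\theta^{-1}L$.
So all of these points lie in the maximal ideal if $A_\theta^{-1}L>0$, and none do
otherwise.
Dividing by the number of automorphisms in Lemma~\ref{lem:structure}(b) gives
$m(\theta)$.
\end{proof}

For $L\in\RR^E_{\geq0}$, let $v_L$ be the valuation on $R_G$ given by
\[
v_L\Big(\sum_\alpha c_\alpha q^\alpha\Big)=\min\{\ip{\alpha}{L}:c_\alpha\neq0\}.
\]
From now on, $\Omega$ is an algebraic closure of the fraction field of $R_G$, and
$X$ is the tautological curve over $\Omega$.
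We also write $v_L$ for an extension to $\Omega$.

Applying Proposition~\ref{prop:count} to $v_L$ shows that $\mu$ is a probability
distribution on $\{\theta:L\in C_\theta\}$ when the coordinates of $L$ are
$\QQ$-independent.
The same is then true for every positive $L$ which lies on no facet.
It also follows that Example~\ref{eg:cat} lists all regular types over $\Gcat$.

\subsection{Crossing a facet}\label{sec:crossing}
Take a point $L$ in the relative interior of a facet of kind (i) or (ii), whose
coordinates span a $\QQ$-vector space of dimension $N-1$.
Let $\nu$ be a primitive integer vector with $\ip{\nu}{L}=0$.
To each side of the facet we associate a valuation $w$, trivial on $\CC$, on the
residue field of $(\Omega,v_L)$.

In case (i), choose the sign of $\nu$ so that it points to the given side.
The residue $u$ of $q^\nu$ is transcendental over $\CC$, and we let $w$ extend the
valuation on $\CC(u)$ with $w(u)=1$.

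In case (ii), the reduction of $X$ has dual graph $G/e$.
Its component with four nodes has a modulus which is transcendental over $\CC$.
We choose $w$ so that this modulus specializes to the boundary point of
$\Mbar_{0,4}$ corresponding to the given side $G'$.

Let $v'$ be the composite of $v_L$ and $w$, and let $L'$ be the vector of edge
lengths of $X$ with respect to $v'$.
A rational linear form which is nonzero at $L$ has the same sign at $L'$.
A nonzero rational form which vanishes at $L$ is a multiple of $\nu$, and its sign
at $L'$ is its sign on the given side.
Thus $L'$ has $\QQ$-independent coordinates, and Proposition~\ref{prop:count} gives
the following.
\begin{itemize}
\item[($*$)] Under $v'$, the pencils on $X$ reduce to the regular types whose cones
contain the points just off $L$ on the given side.
Each such $\theta$ occurs $m(\theta)$ times.
\end{itemize}

\begin{prop}\label{prop:conservation}
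The total multiplicity of the neighbors of $\tau=\theta/t$ on a given side does not
depend on the side.
\end{prop}
\begin{proof}
Suppose a pencil has type $\theta'$ under $v'$.
The core of its reduction under $v_L$ is obtained from $\theta'$ by contracting the
edges $t'$ with $x_{t'}(L)=0$.
By ($*$), the total in question is therefore the number of pencils on $X$ whose
reduction under $v_L$ has core $\tau$.
This number does not involve $w$.
\end{proof}

\section{Density of walls}\label{sec:walls}

In this section we prove Theorem~\ref{thm:walls}.
We construct a divisor on $\Mbar_g$ whose Newton polyhedron at $X_G$ detects all
facets of kind (i).
We then bound this polyhedron, using the class of the divisor and the fact that it
avoids one point.

\subsection{Setup}
Each ordered quadruple of distinct legs defines a cross-ratio
$\chi:\Mbar_{0,n}\to\PP^1$.
Summing over all quadruples, we obtain an effective divisor
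\[
Z=\sum_\chi(\src,\chi\circ\br)_*[\Hbar]\qquad\text{on }\Mbar_g\times\PP^1 .
\]
Every component of $Z$ dominates $\Mbar_g$.
Over $R_G$, it has an equation
\[
\Psi(q,y)=\sum_\alpha \Psi_\alpha(y)\,q^\alpha\in R_G[y].
\]
The roots of $\Psi$ in $\Omega$ are all the cross-ratios of all the pencils on $X$,
counted with multiplicity.
Let
\[
\Sigma_G=\{\alpha\in\ZZ_{\geq0}^E:\Psi_\alpha\neq0\}.
\]
We say that $\alpha\in\Sigma_G$ is \emph{minimal at $L$} if it minimizes
$\ip{\cdot}{L}$ on $\Sigma_G$.

Fix $c\in\CC\setminus\{0,1\}$ which is not a root of any of the countably many
nonzero polynomials $\Psi_\alpha$, for any $G$.
Let $Z_c$ be the restriction of $Z$ to $\Mbar_g\times\{c\}$.
Its local equation at $X_G$ is $\Psi(q,c)$, which has support $\Sigma_G$.
By Proposition~\ref{prop:class},
\begin{equation}\label{eq:class}
[Z_c]=a\lambda+\sum_i b_i\delta_i\qquad\text{with}\quad|b_i|\leq g^{O(1)}D .
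\end{equation}

\begin{lem}\label{lem:avoid}
The divisor $Z_c$ does not contain $X_{\Gcat}$.
\end{lem}
\begin{proof}
Let $G=\Gcat$.
For each type $\theta$ in Example~\ref{eg:cat}, let $V_\theta$ be the henselian germ
of the deformation space of $f_\theta$.
Each edge of $G$ lies over a single edge of $T$, and this is a bijection.
By \eqref{eq:local} and \eqref{eq:q}, the equations $q=0$ cut out only the closed
point of $V_\theta$.
Hence $V_\theta$ is finite over $R_G$.

By Proposition~\ref{prop:count}, every pencil on $X$ is a point of some $V_\theta$.
Over $R_G$, the divisor $Z$ is the closure of its generic fiber.
It is therefore contained in the union of the images of the $V_\theta$, since these
images are closed.
At the closed point of $V_\theta$ the target has a trivalent dual tree, so every
cross-ratio equals $0$, $1$ or $\infty$.
\end{proof}

\subsection{Newton polyhedra}
We first relate facets to $\Sigma_G$.
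We write $\partial_e x_t$ for the coefficient of $L_e$ in the form $x_t$.

\begin{lem}\label{lem:jump}
Let $L\in\RR_{>0}^E$ have coordinates spanning a $\QQ$-vector space of dimension
$N-1$.
For every edge $e$,
\[
\sum_{(\theta,t)} m(\theta)\,|\partial_e x_t|
\leq 2\big(\max\alpha_e-\min\alpha_e\big).
\]
Here the sum is over the facets $\{x_t=0\}\subset C_\theta$ which contain $L$, and
$\alpha$ runs over the exponents which are minimal at $L$.
\end{lem}
\begin{proof}
We may assume that some facet contains $L$.
Fix a side, and take $\nu,u,w,v'$ as in Section~\ref{sec:crossing}.
Exponents which are minimal at $L$ differ by multiples of $\nu$.
Let $\alpha^0$ and $\alpha^0+\ell\nu$, with $\ell\geq0$, be the extreme ones.
The reduction of $q^{-\alpha^0}\Psi$ under $v_L$ is
\[
Q(u,y)=\sum_{j=0}^{\ell}\Psi_{\alpha^0+j\nu}(y)\,u^j,\qquad Q(0,y)\neq0 .
\]
Its nonzero roots $y$ are the residues $\bar\chi$ of the cross-ratios with
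$v_L(\chi)=0$.
Write $Q=y^bQ_1$ with $Q_1(u,0)\neq0$.
As a polynomial in $y$, the coefficients of $Q_1$ have minimum $w$-value $0$.
By Gauss's lemma,
\begin{equation}\label{eq:gauss}
\sum_{v_L(\chi)=0}\max\{w(\bar\chi),0\}=w\big(Q_1(u,0)\big)\leq\ell .
\end{equation}

Let $(\theta,t)$ be a facet containing $L$, with $C_\theta$ on the chosen side.
Then $x_t=r_\theta\ip{\nu}{\cdot}$ for some rational $r_\theta>0$.
Choose one leg from each of the four branches of $T$ around $t$.
In a suitable order, their cross-ratio $\chi$ equals $s_t$ times a unit.
So for each of the $m(\theta)$ pencils of type $\theta$ given by ($*$), we have
$v'(\chi)=x_t(L')=r_\theta\,v'(q^\nu)$.
This means that $v_L(\chi)=0$ and $w(\bar\chi)=r_\theta$.

Now \eqref{eq:gauss} gives $\sum_\theta m(\theta)r_\theta\leq\ell$.
Multiply by $|\nu_e|$, and add the inequalities for the two sides.
\end{proof}

Next we bound the exponents.
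The proof takes leading terms along a boundary stratum, as in the construction of
Okounkov bodies \cite{Oko}.

\begin{lem}\label{lem:leading}
Let $F\subset E$ be a forest, and fix a monomial order on
$\ZZ_{\geq0}^{E\setminus F}$.
Let $\beta$ be the least element in the projection of $\Sigma_G$.
Then $\beta$ is the projection of some $\alpha\in\Sigma_G$ with
$|\alpha|\leq g^{O(1)}(D+|\beta|)$.
If $F$ is a spanning tree, then $\beta=0$.
\end{lem}
\begin{proof}
Let $Y=\prod_v\Mbar_{0,n_v}$, where $n_v\leq2g$ runs over the valences of the
vertices of $G/F$.
Let $\iota:Y\to\Mbar_g$ be the gluing map, and let $y_0\in Y$ be the point
corresponding to $G$.
Near any point of $Y$, the map $\iota$ identifies $Y$ with the locus in the
deformation space where the smoothing parameters $q_e$, $e\notin F$, vanish.

Expand a local equation of $Z_c$ in these parameters, with coefficients which are
holomorphic functions on $Y$.
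The least exponent with a nonzero coefficient is locally constant on $Y$, so it
equals $\beta$ everywhere.
A change of coordinates multiplies each of these $q_e$ by a unit, and otherwise
affects only larger monomials.
Hence the leading terms glue to a nonzero section $s$ of a line bundle on $Y$ with
class
\[
\mathcal L=\iota^*[Z_c]+\sum_{e\notin F}\beta_e\,(\psi_{e'}+\psi_{e''}).
\]
Here $\psi_{e'},\psi_{e''}$ are the cotangent classes at the two ends of $e$, and
their sum is the class of the conormal line spanned by $q_e$.
If $s$ has multiplicity $\kappa$ at $y_0$, then some $\alpha\in\Sigma_G$ projects to
$\beta$ and has $|\alpha|=|\beta|+\kappa$.

\underline{Claim}: There is a map $\gamma:\PP^1\to Y$, passing through $y_0$ and
through a general point, whose degrees against all boundary divisors of $Y$ sum to
$g^{O(1)}$.

\textit{Proof of Claim}:
It suffices to treat one factor $\Mbar_{0,n_v}$, where $y_0$ is given by a trivalent
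tree.
Root the tree at one leg, and put that marked point at $\infty$.
Assign a general constant to each edge and to each other leg.
Let $c_0,c_1,\dots$ be the constants along the path from the root vertex to the leg
$i$, including that leg, and set $z_i(u)=\sum_j c_ju^j$.
This configuration tends to $y_0$ as $u\to0$, and is general at $u=1$.
Each of its at most $(2g)^4$ cross-ratios has degree at most $4g$ in $u$.
Every boundary divisor lies in the zero locus of some cross-ratio, which proves the
claim.

We use the following standard facts \cite[Chapter XVII]{ACG}.
Each $\psi$-class on $Y$ is a sum of distinct boundary divisors.
We have $\iota^*\lambda=0$.
Each $\iota^*\delta_i$ is a sum of distinct boundary divisors, minus
$\psi_{e'}+\psi_{e''}$ for every node $e\notin F$ of type $i$.
Since $\gamma^*s\neq0$, these facts and \eqref{eq:class} give
\[
\kappa\leq\deg\gamma^*\mathcal L\leq g^{O(1)}(D+|\beta|).
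\]

If $F$ is a spanning tree, then $\iota(Y)$ is the closure of the locus of
irreducible $g$-nodal rational curves.
This contains $X_{\Gcat}$.
By Lemma~\ref{lem:avoid} it is not contained in $Z_c$, so $\beta=0$.
\end{proof}

\subsection{Proofs}

\begin{prop}\label{prop:exponents}
Let $p$ be $\Lambda$-bounded and let $\sigma>0$.
Every exponent which is minimal at a point of $p+\sigma[\frac14,2]^E$ satisfies
$|\alpha|\leq g^{O(1)}\Lambda D$.
\end{prop}
\begin{proof}
Applying Lemma~\ref{lem:leading} to a spanning tree gives $\alpha^0\in\Sigma_G$ with
$|\alpha^0|\leq g^{O(1)}D$.

Apply the lemma again, with $F=\{e:p_e=0\}$ and a monomial order which refines the
weight $p$.
Then
\[
\frac{|\beta|}{2\Lambda}\leq\ip{\beta}{p}\leq\ip{\alpha^0}{p}\leq\frac{|\alpha^0|}{2}.
\]
We obtain $\alpha^1\in\Sigma_G$ which is minimal at $p$, with
$|\alpha^1|\leq g^{O(1)}\Lambda D$.

Suppose $\alpha$ is minimal at $p+\sigma y$, where $y\in[\frac14,2]^E$.
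Since $\ip{\alpha}{p}\geq\ip{\alpha^1}{p}$, we must have
$\ip{\alpha}{y}\leq\ip{\alpha^1}{y}$.
Hence $|\alpha|\leq8|\alpha^1|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Let $M=g^{O(1)}\Lambda D$ be the bound in Proposition~\ref{prop:exponents}.
Let $W_{\theta,t}$ be the intersection of $B$ with the facet $\{x_t=0\}$ of
$C_\theta$.
Let $\pr_e$ be the projection which forgets $L_e$, and let $\vol$ denote
$(N-1)$-dimensional volume.

\underline{Claim 1}: For every edge $e$,
\[
\sum_{(\theta,t)}m(\theta)\,|\partial_ex_t|\,\vol(\pr_eW_{\theta,t})
\leq 2M\vol(\pr_eB).
\]

\textit{Proof of Claim 1}:
On almost every segment crossing $B$ in the direction $e$, the other $N-1$
coordinates are $\QQ$-independent.
Lemma~\ref{lem:jump} then applies at every point where the segment meets a facet.
Suppose $\alpha$ and $\alpha'$ are minimal at points $L$ and $L'$ of the segment,
with $L_e<L'_e$.
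Adding the inequalities $\ip{\alpha}{L}\leq\ip{\alpha'}{L}$ and
$\ip{\alpha'}{L'}\leq\ip{\alpha}{L'}$ gives $\alpha_e\geq\alpha'_e$.
So the intervals $[\min\alpha_e,\max\alpha_e]$ at different points have disjoint
interiors, and they lie in $[0,M]$.
The sum of $m(\theta)|\partial_ex_t|$ over the facets meeting the segment is
therefore at most $2M$.
Integrating over $\pr_eB$ proves the claim.

The factor $|\partial_ex_t|$ may be very small, but not in all directions at once.

\underline{Claim 2}: For every facet, $\max_e|\partial_ex_t|\geq1/d$.

\textit{Proof of Claim 2}:
We have $\sum_e(\partial_ex_t)(A_\theta)_{e,t}=1$.
The entries in a column of $A_\theta$ are non-negative, and by
Lemma~\ref{lem:completion} their sum is at most $d$.

Let $e_0$ be the direction of $I$.
For a fixed facet, the volumes $\vol(\pr_eW_{\theta,t})$ are proportional to
$|\partial_ex_t|$.
Taking an edge $e$ for which this is largest, Claim 2 gives
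\[
\vol(\pr_{e_0}W_{\theta,t})\leq
d\sum_e|\partial_ex_t|\,\vol(\pr_eW_{\theta,t}).
\]
Since $\vol(\pr_eB)\leq4\vol(\pr_{e_0}B)$, Claim 1 shows that the expectation in the
theorem is
\[
\frac1D\sum_{(\theta,t)}m(\theta)\,
\frac{\vol(\pr_{e_0}W_{\theta,t})}{\vol(\pr_{e_0}B)}
\leq\frac{8dNM}{D}=g^{O(1)}\Lambda .\qedhere
\]
\end{proof}

\section{Construction of morphisms}\label{sec:algorithm}

In this section we prove Theorems~\ref{thm:algorithm} and~\ref{thm:sampling}.

\subsection{Setup}
Fix a trivalent graph $G$ and a rational $\Lambda$-bounded point $p$.
In this subsection, ``polynomial'' means polynomial in $g$ and the bit size of $p$.

The entries of $d!\,A_\theta$ are integers between $0$ and $d\cdot d!$.
So every facet has an integer normal vector with entries at most
$b=N!\,(d\cdot d!)^N$ in absolute value.
Let $\Arr$ be the arrangement of all linear hyperplanes which have such a normal
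vector.
Both $\log b$ and $\log\#\Arr$ are polynomial.
The algorithm never lists $\Arr$.

\smallskip
\emph{Flips.}
Cutting the edges outside a spanning tree turns $G$ into a trivalent tree with $2g$
paired legs, and the same holds for $\Gcat$.
Any two trivalent trees on the same legs are joined by $O(g^2)$ flips: straighten
each so that its edges form a path, and then sort the legs.
We thus compute a sequence of flips
\[
\Gcat=G_0,\ G_1,\ \dots,\ G_r=G,\qquad r=O(g^2).
\]

For $1\leq i\leq r$, let $p_i$ be the point of the common face of the orthants of
$G_{i-1}$ and $G_i$ whose nonzero coordinates are $(1+\eta^j)/4$ for
$j=1,\dots,N-1$, where $\eta=1/(2b+1)$.
This point is $2$-bounded.
If the integers $a_j\in[-b,b]$ are not all zero, then
$0<|\sum_ja_j\eta^j|\leq\frac12$.
So the only hyperplane of $\Arr$ through $p_i$ is the one containing the face.
Set $p_{r+1}=p$.

\smallskip
\emph{The path.}
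Choose a polynomially bounded integer $J\geq1$ such that, for each $i$, every
hyperplane of $\Arr$ which meets $p_i+[0,2^{1-J}]^N$ contains $p_i$.
It suffices that $2^{J-1}$ exceed $Nb$ times a common denominator of the coordinates
of $p_i$.
Define cubes
\[
Q_j(p_i)=(1-2^{-j})\,p_i+2^{-j}[1,2]^N,\qquad 0\leq j\leq J .
\]
The cube $Q_0=[1,2]^N$ does not depend on $p_i$.
In the orthant of $G_i$, choose independent uniform points in
\[
Q_J(p_i),\ \dots,\ Q_1(p_i),\ Q_0,\ Q_1(p_{i+1}),\ \dots,\ Q_J(p_{i+1}),
\]
beginning with $Q_0$ when $i=0$.
Join each point to the next by changing its $N$ coordinates one at a time, in a
fixed order.
The resulting path has a polynomial number of segments.
Almost surely it is \emph{generic}: the endpoints of its segments lie on no
hyperplane of $\Arr$, and none of its points lies on two.

\smallskip
\emph{The walk.}
Choose a uniformly random Dyck path and a uniformly random labelling of the legs.
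Let $\theta$ be the corresponding type from Example~\ref{eg:cat}.
Then travel along the path, applying the following rules.
\begin{enumerate}
\item[(W1)] When the path leaves $C_\theta$ through the facet $\{x_t=0\}$, replace
$\theta$ by a neighbor of $\theta/t$ on the other side, chosen with probability
proportional to its multiplicity.
\item[(W2)] At the last point in the orthant of $G_{i-1}$, for $i\leq r$, take the
facet $\{x_t=0\}$ of $C_\theta$ which contains $p_i$.
Replace $\theta$ by a neighbor of $\theta/t$ over $G_i$, chosen in the same way.
Continue from the first point in the orthant of $G_i$.
\end{enumerate}
To see that (W2) makes sense, note that by the choice of $J$, a cone $C_\theta$ whose
interior meets $Q_J(p_i)$ contains $p_i$.
For $i\leq r$, the point $p_i$ then lies in the relative interior of a facet of kind
(ii).
Conversely, a cone with such a facet contains $Q_J(p_i)$ in its interior.
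Taking $i=r+1$, we see that the final type satisfies $p\in C_\theta$.

\subsection{Proofs}

\begin{prop}\label{prop:walk}
Fix a generic path.
At each of its points $L$ which lies on no facet, the current type has distribution
$\mu$ on $\{\theta:L\in C_\theta\}$.
Over the random choice of the path, the expected number of replacements is
$g^{O(1)}\Lambda J$.
\end{prop}
\begin{proof}
The first statement holds at the start, by Example~\ref{eg:cat}.
Suppose it holds just before a crossing.
Types whose cones contain the crossing point in their interior are unaffected.
Group the other types, before and after the crossing, according to their contraction
$\tau$.
By Proposition~\ref{prop:conservation}, the neighbors of $\tau$ have the same total
multiplicity $M_\tau$ on both sides.
So a neighbor $\theta'$ on the far side is reached with probability
\[
\frac{M_\tau}{D}\cdot\frac{m(\theta')}{M_\tau}=\mu(\theta').
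\]

It follows that the expected number of uses of (W1) on a fixed segment is at most
\[
\sum_\theta\mu(\theta)\cdot\#\{\text{facets of }C_\theta\text{ meeting the segment}\}.
\]
Consider a segment in the direction $e$, between $Q_j(p_i)$ and $Q_{j+1}(p_i)$, and
let $\sigma=2^{-j}$.
Both cubes lie in $p_i+\sigma[\frac14,2]^N$.
The coordinates of the segment other than $L_e$ are independent, and each is uniform
on an interval of length $\sigma$ or $\sigma/2$.
Let $B$ be the product of these intervals with the interval
$(p_i)_e+\sigma[\frac14,2]$.
The segment is contained in a uniformly random segment crossing $B$, so
Theorem~\ref{thm:walls} applies.
Now sum over the at most $2(r+1)JN$ segments, and add the $r$ uses of (W2).
\end{proof}

It remains to run the walk with finitely many bits.

\begin{prop}\label{prop:bits}
Given $G$, $p$ and $0<\varepsilon\leq\frac12$, one can find a regular type $\theta$
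with $p\in C_\theta$ in expected time polynomial in $g$, $\Lambda$,
$\log(1/\varepsilon)$ and the bit size of $p$.
Its distribution is within total variation distance $\varepsilon$ of that of the
final type of the walk.
\end{prop}
\begin{proof}
Each random point is determined by $N$ uniform numbers in $[1,2]$.
Truncate these numbers to $R$ binary digits, and run the walk on the resulting
rational path.
Abandon the run if an endpoint of a segment lies on a facet of the current cone, or
if the path leaves that cone through two facets at once.

By Lemma~\ref{lem:neighbors} and exact linear algebra, each step takes expected
polynomial time.
So does the choice of a uniform Dyck path, using ballot numbers.
A run makes at most $W$ replacements, where $W$ is $r$ plus the number of segments
times $\#\Arr$.
If it is not abandoned, it ends with $p\in C_\theta$.

The law of the walk depends only on the sequence of chambers of $\Arr$ visited by
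the path.
This sequence is determined by the signs of two kinds of linear forms in the
coordinates of the random points.
The first are the equations $a$ of the hyperplanes, evaluated at the endpoints of
segments.
The second are the forms $a'_ea-a_ea'$, evaluated on a segment in the direction $e$,
where $a$ and $a'$ define distinct hyperplanes with $a_ea'_e\neq0$.
All these forms are nonzero, with integer coefficients at most $2b^2$ in absolute
value, and the logarithm of their number is polynomial.

Truncation changes each form by at most $2Nb^22^{-R}$.
The coordinates are independent, and uniform on intervals of length at least
$2^{-J}$.
So a given form changes sign or becomes zero with probability at most
$4Nb^22^{J-R}$.
For a polynomially bounded $R$, no sign changes except with probability at most
$\varepsilon/W$.

If no sign changes, the run can be coupled to agree with the walk on the original
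path.
The exceptional event adds at most $1$ to the expected number of replacements in
Proposition~\ref{prop:walk}.
We repeat abandoned runs with fresh random bits; the expected number of runs is at
most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
(a) We may assume that $\Gamma$ has no pendant trees.
Indeed, to restore a tree attached at $x$, attach one copy of it to the target at
$\varphi(x)$, and $d_y$ copies at each point $y$ of the fiber of $\varphi(x)$.

If $g=0$ we use the identity map.
If $g=1$ or $2$ we use the quotient by a reflection of the cycle or by the
hyperelliptic involution, with slope $2$ on a bridge.

Suppose $g\geq4$ is even.
Suppress the vertices of valence $2$, and rescale so that the longest edge has length
$\frac12$.
Resolve the vertices of valence greater than $3$ by inserting edges of length $0$.
This presents $\Gamma$ as $(G,p)$, where $G$ is trivalent and $p$ is
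$\Lambda(\Gamma)$-bounded.
Proposition~\ref{prop:bits}, with $\varepsilon=\frac12$, finds a type $\theta$ with
$x=A_\theta^{-1}p\geq0$.
Lemma~\ref{lem:completion} turns $(\theta,x)$ into the required morphism.

Suppose $g\geq3$ is odd.
At a vertex of valence at least $3$, attach a bridge ending in a loop, both as long
as the longest edge of $\Gamma$.
This does not change $\Lambda(\Gamma)$.
The even case gives a morphism $\varphi$ of degree $(g+3)/2$ for the new graph.
Choose a short initial interval of the bridge, on which $\varphi$ has constant slope
$k$.
Delete everything beyond this interval, and attach in its place $k$ copies, with
slope $1$, of the branch of the target beyond its image.
At the new vertex $d_v=k$ and $r(v)=k-1$, so we obtain a tropical morphism from a
modification of $\Gamma$.
The fibers over the interior of the image of the interval have gained no points.
Hence the degree is at most $(g+3)/2=\lceil g/2\rceil+1$.

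(b) Give each edge length $1$.
Then $\Lambda(\Gamma)$ is at most the number of edges.
Apply (a), and retract the fiber over a vertex of the target to $\Gamma$.
This gives a divisor of positive rank, supported at rational points of polynomial bit
size.
Let $k\geq2$ be a common denominator of their positions.
The divisor is supported on the vertices of the $k$-fold subdivision.
Its rank on that finite graph equals its rank on $\Gamma$, by
\cite[Theorem 1.3]{HKN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Rescale $L$ to a $\Lambda(\Gamma)$-bounded point $p$.
Since $p$ lies on no facet, the choice of $J$ implies that the cones containing the
last point of the path are exactly those containing $p$.
The result follows from Propositions~\ref{prop:walk} and~\ref{prop:bits}.
\end{proof}

\begin{rmk}
The factor $\Lambda$ enters only through the estimate $|\beta|\leq\Lambda|\alpha^0|$
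in Proposition~\ref{prop:exponents}.
A bound $g^{O(1)}D$ for all vertices of the Newton polyhedra of $Z_c$ would give
expected polynomial time for arbitrary rational edge lengths.
We have not proved such a bound.
\end{rmk}

\appendix
\section{Hurwitz divisor classes}\label{sec:class}

In this appendix we deduce \eqref{eq:class} from known formulas.
Let $D_2$ and $D_3$ be the Hurwitz divisors on $\Mbar_g$ defined by the existence of a
map of degree $d$ to $\PP^1$ with two ramification points in one fiber, or with a
ramification point of index $3$, respectively.
We use the following results.

\begin{enumerate}
\item[(H1)] The boundary divisors of $\Hbar$ which $\src$ maps onto divisors are
those denoted $E_0$, $E_{j,c}$, $E_2$ and $E_3$ in \cite[Sections 3 and 4]{GK1}.
A general cover in one of them is ramified at no more than one node, except that in
$E_2$ there are two nodes of index $2$.
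So by \eqref{eq:local}, the ramification index of $\br$ along each of them is at most
$d$.

\item[(H2)] The divisors $E_0$ and $E_{j,c}$ map onto boundary divisors of $\Mbar_g$,
with total degree $O(D)$ over each \cite[Section 3]{GK1}.
The push-forwards of $E_2$ and $E_3$ are $O(n!)$ times $D_2$ and $D_3$, the factor
coming from the ordering of the branch points \cite{GK1}.

\item[(H3)] The coefficients of $\lambda$ and of each $\delta_j$ in $[D_2]$ and
$[D_3]$ are at most $g^{O(1)}\Cat$ in absolute value.
This is read off from the formulas of Harris \cite{Har} for $D_3$, and of van der
Geer and Kouvidakis \cite[Theorem 1.1]{GK1} for $D_2$; see also \cite{GK2}.
\end{enumerate}
For example, with $g=2k$, the coefficient of $\lambda$ in $[D_2]$ is
\[
\frac{6(6k-1)(k-2)(k+3)}{2k-1}\,\Cat .
\]
The coefficients of $\delta_j$ also involve products of two binomial coefficients
whose upper entries sum to $g$.
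Such a product is at most $2^g\leq g^{O(1)}\Cat$.

\begin{prop}\label{prop:class}
The coefficients of $\lambda$ and of each $\delta_j$ in $[Z_c]$ are at most
$g^{O(1)}D$ in absolute value.
\end{prop}
\begin{proof}
By the projection formula,
\[
[Z_c]=\src_*\br^*\sum_\chi\chi^*[0].
\]
Each $\chi^*[0]$ is a sum of distinct boundary divisors of $\Mbar_{0,n}$, and there
are fewer than $n^4$ cross-ratios.
By (H1) and (H2), the class $[Z_c]$ is therefore a non-negative combination of
$[D_2]$ and $[D_3]$, with coefficients at most $g^{O(1)}n!$, and of the $\delta_j$,
with coefficients at most $g^{O(1)}D$.
Since $D=n!\,\Cat$, the result follows from (H3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
E.~Arbarello, M.~Cornalba, and P.~Griffiths.
\emph{Geometry of algebraic curves, Volume II}.
Springer, 2011.

\bibitem{Bak}
M.~Baker.
Specialization of linear systems from curves to graphs.
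\emph{Algebra Number Theory} 2 (2008), 613--653.

\bibitem{BP}
C.~Beltr\'an and L.~M. Pardo.
Fast linear homotopy to find approximate zeros of polynomial systems.
\emph{Found. Comput. Math.} 11 (2011), 95--129.

\bibitem{BD}
N.~Bonifas and D.~Dadush.
Short paths on the Voronoi graph and closest vector problem with preprocessing.
In \emph{Proceedings of SODA}, 2015.

\bibitem{CMR}
R.~Cavalieri, H.~Markwig, and D.~Ranganathan.
Tropicalizing the space of admissible covers.
\emph{Math. Ann.} 364 (2016), 1275--1313.

\bibitem{CD}
F.~Cools and J.~Draisma.
On metric graphs with prescribed gonality.
\emph{J. Combin. Theory Ser. A} 156 (2018), 1--21.

\bibitem{DV}
J.~Draisma and A.~Vargas.
Catalan-many tropical morphisms to trees; Part I: Constructions.
\emph{J. Symbolic Comput.} 104 (2021). arXiv:1909.12924.

\bibitem{GK1}
G.~van~der Geer and A.~Kouvidakis.
The class of a Hurwitz divisor on the moduli of curves of even genus.
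\emph{Asian J. Math.} 16 (2012). arXiv:1005.0969.

\bibitem{GK2}
G.~van~der Geer and A.~Kouvidakis.
Rational correspondences between moduli spaces of curves defined by Hurwitz spaces.
\emph{J. Pure Appl. Algebra} 216 (2012). arXiv:1105.2383.

\bibitem{GSW}
D.~Gijswijt, H.~Smit, and M.~van~der Wegen.
Computing graph gonality is hard.
\emph{Discrete Appl. Math.} 287 (2020). arXiv:1504.06713.

\bibitem{Har}
J.~Harris.
On the Kodaira dimension of the moduli space of curves, II: The even-genus case.
\emph{Invent. Math.} 75 (1984), 437--466.

\bibitem{HM}
J.~Harris and D.~Mumford.
On the Kodaira dimension of the moduli space of curves.
\emph{Invent. Math.} 67 (1982), 23--86.

\bibitem{HKN}
J.~Hladk\'y, D.~Kr\'al', and S.~Norine.
Rank of divisors on tropical curves.
\emph{J. Combin. Theory Ser. A} 120 (2013), 1521--1538.

\bibitem{Jen}
A.~N. Jensen.
Tropical homotopy continuation.
arXiv:1601.02818, 2016.

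\bibitem{LO}
F.~Liu and B.~Osserman.
The irreducibility of certain pure-cycle Hurwitz spaces.
\emph{Amer. J. Math.} 130 (2008), 1687--1708.

\bibitem{Moc}
S.~Mochizuki.
The geometry of the compactification of the Hurwitz scheme.
\emph{Publ. Res. Inst. Math. Sci.} 31 (1995), 355--441.

\bibitem{Oko}
A.~Okounkov.
Brunn--Minkowski inequality for multiplicities.
\emph{Invent. Math.} 125 (1996), 405--411.

\bibitem{Var}
A.~Vargas.
Catalan-many tropical morphisms to trees; Part II: A space and a count.
arXiv:2609.09109, 2026.

\end{thebibliography}

\end{document}
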